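\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bS}{\mathbf S}
\newcommand{\cV}{c^{\mathrm{VCG}}}
\newcommand{\hV}{\hat c^{\,\mathrm{VCG}}}
\newcommand{\hp}{\hat c^{\,+}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Exp}{Exp}

\title{Sharp Distributional Bounds for VCG Auction Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a Vickrey--Clarke--Groves (VCG) procurement auction with independent
uniform item costs, the expected payment is known to be at least twice the
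expected nominal cost. We prove sharp distributional forms of this
inequality, for an arbitrary family of desired structures. For
$0\le t\le1$, the payment is at least $1+t$ times the nominal cost with
probability at least $e^{-t}$. In particular, the buyer pays double or more
with probability at least $1/e$. For structures of at most $k$ items the
optimal bound is $(1+t/k)^{-k}$. We also show that the overpayment dominates
the nominal cost in the increasing convex order and that, for identically
distributed costs, the two have the same law precisely for bridgeless
matroids. As an application, for the shortest path in a complete graph the
ratio of overpayment to nominal cost is asymptotically exponential, so this
auction is extremal.
\end{abstract}

\maketitle

\section{Introduction and outline}\label{Sintro}

Suppose that we need a route between two given vertices of the complete graph
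$K_n$. The edges belong to different sellers, whose private costs are
independent and uniform on $(0,1)$. The Vickrey--Clarke--Groves (VCG) auction
\cite{Vickrey,Clarke,Groves} finds the cheapest route, of cost $c^*$, by
making it worth each seller's while to reveal his cost. The total payment
$\cV$ therefore exceeds $c^*$, and Chebolu, Frieze, Melsted and Sorkin
\cite{CFMS} showed (with exponential edge costs) that on average it is
asymptotically twice as large. A buyer who runs the auction only once will
want to know more than the average. We will see that here $\cV/c^*$ does not
settle at $2$: it converges in distribution to $1+\xi$, where
$\xi\sim\Exp(1)$. The buyer pays double or more with limiting probability
$1/e$.

The factor two in the average is a general phenomenon. Building on an
unpublished argument which they reproduce in \cite[Section~4]{JS}, Janson and
Sorkin proved that
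\begin{equation}\label{JS}
 \E(\cV)\ge2\,\E(c^*)
\end{equation}
for every family of desired structures with independent uniform costs. For
the bases of a bridgeless matroid with $U(0,1)$ costs they proved equality,
the conditional identity $\E(c^*\mid\cV)=\frac12\cV$, and several variance
formulas. Outside the matroid case their general results concern only means,
and we know of no later improvement. On its own, \eqref{JS} leaves open the
possibility that the buyer nearly always pays little more than $c^*$, with
rare large payments making up the average.

Our main result, Theorem~\ref{Tmain}, rules this out, with the best possible
constants. For every family of structures,
\[
 \P\bigl(\cV\ge(1+t)c^*\bigr)\ge e^{-t},\qquad 0\le t\le1 .
\]
The path auction attains this bound in the limit, and no positive bound holds
for $t>1$. Theorem~\ref{Tconvex} strengthens \eqref{JS} in another direction:
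$\E\varphi(\cV-c^*)\ge\E\varphi(c^*)$ for every increasing convex $\varphi$,
and \eqref{JS} is the linear case. We also extend variance formulas of
\cite{JS} to all families (with capped payments), and show that the
conditional identity of \cite{JS} characterizes bridgeless matroids.

The proofs are geometric. Given the winning set and the losing bids, the
winning bids are uniform on a convex polytope. For matroids, \cite{JS} show
that this polytope is a box. In general it is not, but the overpayment is a
concave function on it. The case $t=1$ of the main result then follows as in
Gr\"unbaum's inequality \cite{Grunbaum}. For $t<1$, the bound $e^{-t}$ is
analogous to one of Barlow and Marshall \cite{BM} for distributions with
increasing hazard rate, but our ratio need not have increasing hazard rate.
We use instead a needle decomposition \cite{Klartag,CM,Ohta}, arranged so
that all coordinates increase along the needles.

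\subsubsection*{Outline}
Section~\ref{Spoly} defines the auction and the polytope, and
Section~\ref{Smain} states the results. They are proved in
Sections~\ref{Sneedle}--\ref{Svar}. Section~\ref{Snon} treats decreasing
densities and Beta distributions. The examples in Section~\ref{Sex} show that
the bounds are sharp, and include the limit theorem for paths.

\section{VCG payments and the winners' polytope}\label{Spoly}

Let $A$ be a finite set of \emph{items} and $\bS$ a nonempty family of
nonempty subsets of $A$, the \emph{structures}. A structure is \emph{minimal}
if it contains no other. Except in Section~\ref{Snon}, the item costs are
independent with
\[
 c(a)\sim U(0,d_a),\qquad 0<d_a<\infty .
\]
Put $c(S):=\sum_{a\in S}c(a)$. Almost surely there is a unique cheapest
structure $S^*$, and it is minimal. The \emph{nominal cost} is $c^*:=c(S^*)$.
The VCG auction buys $S^*$ and pays $c(a)+c^+(a)$ for each $a\in S^*$, where
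\[
 c^+(a):=\min\{c(S):S\in\bS,\ a\notin S\}-c^*
\]
and $\min\emptyset=\infty$. The \emph{overpayment} is
$c^+:=\sum_{a\in S^*}c^+(a)$, and the \emph{VCG cost} is $\cV:=c^*+c^+$.

We also use the \emph{capped} auction described in \cite[Remark~4.1]{JS},
which never pays more than $d_a$ for item $a$. Thus
\[
 \hp(a):=\min\{c^+(a),\,d_a-c(a)\},\quad
 \hp:=\sum_{a\in S^*}\hp(a),\quad \hV:=c^*+\hp .
\]
Lower bounds for $\hV$ apply to $\cV$ as well. Upper bounds need the cap,
since $\cV$ can be infinite.

Fix a minimal structure $S$, label its items $1,\dots,k$, and fix positive
costs for the items outside $S$. Let $x\in[0,\infty)^k$ denote the costs on
$S$, and write $x(T):=\sum_{i\in T}x_i$. The costs lie in their allowed ranges
and make $S$ a cheapest structure exactly when $x(T)\le\kappa$ for all of the
following \emph{constraints} $(T,\kappa)$:
\begin{equation}\label{constraints}
 \bigl(S\setminus S',\,c(S'\setminus S)\bigr)\ \text{ for }S'\in\bS,\
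 S'\not\supseteq S;\qquad
 (\{i\},d_i)\ \text{ for }i\in S .
\end{equation}
Every $\kappa$ is positive because $S$ is minimal. So these inequalities
define a convex polytope $K\subset[0,\infty)^k$ with nonempty interior.
Conditioned on $S^*=S$ and on the costs outside $S$, the vector $X$ of costs
on $S$ is uniform on $K$. Define
\begin{gather*}
 D_i(x):=\min\{\kappa-x(T):(T,\kappa)\text{ is a constraint with }i\in T\},\\
 f(x):=\sum_{i=1}^kD_i(x),\qquad s(x):=\sum_{i=1}^kx_i .
\end{gather*}
The constraint coming from $S'$ has $\kappa-x(T)=c(S')-c(S)$. Hence
\begin{equation}\label{dict}
 \hp(i)=D_i(X),\qquad \hp=f(X),\qquad c^*=s(X).
\end{equation}

We write $x\le y$ for the coordinatewise order, and use ``increasing'' and
``decreasing'' in the weak sense. An \emph{$i$-fibre} is a nonempty subset of
$K$ obtained by fixing all coordinates other than $x_i$.

\begin{lemma}\label{Lbasic}
\begin{enumerate}
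\item[(i)] Each $D_i$ is concave, piecewise linear and decreasing. It is
nonnegative on $K$, and positive at $0$ and in the interior of $K$.
\item[(ii)] On an $i$-fibre, $x_i$ ranges over an interval $[0,\tau]$, and
$D_i=\tau-x_i$.
\item[(iii)] Each function $s+D_i$ is increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are read off from the definitions. For (iii), $s+D_i$ is a
minimum of functions $\kappa+x(S\setminus T)$.
\end{proof}

On an $i$-fibre, $x_iD_i$ vanishes at both ends and has derivative $D_i-x_i$.
Integration by parts therefore gives, for Lipschitz $\psi$,
\begin{equation}\label{ibp}
 \E\bigl((f-s)\psi\bigr)=-\sum_i\E\bigl(X_iD_i\,\partial_i\psi\bigr),
\end{equation}
where all functions are evaluated at $X$. With $\psi=1$ we get $\E f=\E s$.
This yields $\E\hp=\E c^*$, the capped form of \eqref{JS} noted in \cite{JS}.

\section{Main results}\label{Smain}

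Unless otherwise stated, the family $\bS$ and the numbers $d_a$ are arbitrary.
Throughout, $\xi$ is an $\Exp(1)$ variable independent of the costs.

\begin{theorem}\label{Tmain}
If every minimal structure has at most $k$ items, then for $0\le t\le1$,
\begin{equation}\label{main}
 \P\bigl(\cV\ge(1+t)c^*\bigr)\ \ge\ \Bigl(1+\frac tk\Bigr)^{-k}\ \ge\ e^{-t}.
\end{equation}
The same holds for $\hV$. In particular, $\P(\cV\ge2c^*)>1/e$.
\end{theorem}

The bound $(1+t/k)^{-k}$ is optimal for every $k$ and every $t\in[0,1]$, even
when all $d_a=1$ (Example~\ref{Edisjoint}). Together with
Example~\ref{Epairs}, the theorem determines the infimum over all auctions,
for all $t\ge0$:
\[
 \inf\ \P\bigl(\cV\ge(1+t)c^*\bigr)=
 \begin{cases}e^{-t},&0\le t\le1,\\ 0,&t>1.\end{cases}
\]
In integrated form, however, the comparison with the exponential law
continues past $t=1$.

\begin{theorem}\label{Tratio}
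For every increasing concave $\varphi:[1,\infty)\to\R$,
\[
 \E\varphi\bigl(\cV/c^*\bigr)\ge\E\varphi(1+\xi).
\]
The same holds for $\hV$. In particular, $\E(\cV/c^*)\ge2$.
\end{theorem}

The next theorem compares the laws of the overpayment and the nominal cost.

\begin{theorem}\label{Tconvex}
For every convex $\varphi:[0,\infty)\to\R$,
\begin{equation}\label{sandwich}
 \E\varphi(c^*)\le\E\varphi(\hp)\le\E\varphi(\xi c^*).
\end{equation}
Consequently, if $\varphi$ is also increasing, then
\begin{equation}\label{icx}
 \E\varphi(\cV-c^*)\ge\E\varphi(c^*).
\end{equation}
\end{theorem}

For example, $\E(c^*)^p\le\E(\hp)^p\le\Gamma(p+1)\,\E(c^*)^p$ for all $p\ge1$.
The path auction shows that the factor $\xi$ in \eqref{sandwich} cannot be
improved (Theorem~\ref{Tpath}). The opposite extreme is occupied by matroids,
and only by them.

\begin{theorem}\label{Tmatroid}
For i.i.d.\ $U(0,1)$ costs, the following are equivalent.
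\begin{enumerate}
\item[(a)] The minimal structures are the bases of a bridgeless matroid, that
is, a matroid in which no element lies in every basis.
\item[(b)] $\cV-c^*$ and $c^*$ have the same distribution.
\item[(c)] $\E(\cV-c^*)^2=\E(c^*)^2$.
\item[(d)] $\E(c^*\mid\cV)=\frac12\cV$ almost surely.
\end{enumerate}
\end{theorem}

That (a) implies the rest follows from \cite{JS}; the converses are what we
add. Equality of the means does not imply (a), as Example~\ref{Etwins} shows.
Karlin, Kempe and Tamir \cite{KKT} gave a different, worst-case,
characterization of matroids by VCG payments.

The gap between the second moments can be computed exactly. For $b\in S^*$,
let $S_b$ be the cheapest structure avoiding $b$, if there is one. For distinct
$a,b\in S^*$, say that $b$ \emph{displaces} $a$ if $c(b)+c^+(b)<d_b$ and
$a\notin S_b$. Put
\[
 \Delta:=\E\sum_{(a,b):\ b\text{ displaces }a}c(a)\,\hp(a)\ \ge0,
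 \qquad \Sigma:=\E\sum_{a\in S^*}c(a)^2 .
\]

\begin{theorem}\label{Tvar}
In the capped auction,
\begin{align}
 \Var(\hp)&=\Var(c^*)+\Delta,\label{v1}\\
 \Var(\hV-2c^*)&=\Sigma+\Delta,\label{v2}\\
 \Var(\hV)&=4\Var(c^*)-\Sigma+\Delta,\label{v3}\\
 \Cov(c^*,\hV)&=\tfrac12\Var(\hV)-\tfrac12\Delta.\label{v4}
\end{align}
\end{theorem}

For a bridgeless matroid with $U(0,1)$ costs, $\Delta=0$ and the cap has no
effect, and we recover identities from \cite[Theorems~3.7 and~7.1]{JS}.

\section{A proof of Theorem~\ref{Tmain} by increasing needles}\label{Sneedle}

We first prove a lemma about general convex bodies, and then apply it to the
polytope of Section~\ref{Spoly}.

Let $K\subset\R^k$ be a convex body with uniform probability measure $\mu$, and
let $V$ be a random variable with $\P(V\le v)=v^k$ for $0\le v\le1$. A
\emph{needle} is a triple $\eta=(p,q,z)$, where $p,q\in K$ and
$z:(0,1)\to[0,1]$ is convex and increasing. Put
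\[
 x_\eta(v):=p+z(v)(q-p),
\]
let $\nu_\eta$ be the law of $x_\eta(V)$, and write
$\nu_\eta(h):=\int h\,d\nu_\eta$. The needle is \emph{increasing} if $p\le q$.
A probability measure $P$ on needles \emph{decomposes} $\mu$ if
$\mu=\int\nu_\eta\,dP(\eta)$.

We use the following known result. Klartag \cite{Klartag} proved it for
Riemannian metrics, and it was extended to settings that include normed spaces
by Cavalletti and Mondino \cite{CM} and Ohta \cite{Ohta}. The form below is
\cite[Theorems~1.1 and~1.2]{Ohta} for $\R^k$ with Lebesgue measure (curvature
bound $0$, dimension $k$), with $h$ extended by zero and the decomposition
restricted to $K$.

\begin{theorem}[\cite{CM,Ohta}]\label{Tcited}
Let $k\ge2$, and let $\|\cdot\|$ be a norm on $\R^k$ whose square is smooth,
with positive definite Hessian, away from $0$. Let $h$ be a bounded Borel
function on $K$ with $\int h\,d\mu=0$, and let $u$ maximize $\int uh\,d\mu$
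among functions that are $1$-Lipschitz for $\|\cdot\|$. Then, up to a null set,
$K$ has a partition into points and open segments over which $\mu$
disintegrates, such that for almost every piece, with conditional measure
$\nu$:
\begin{enumerate}
\item[(i)] $\int h\,d\nu=0$;
\item[(ii)] if the piece is a segment, its endpoints $p,q$ can be ordered so
that $u(p)-u(q)=\|q-p\|$, and $\nu$ has a density $\rho$ on the segment with
$\rho^{1/(k-1)}$ concave.
\end{enumerate}
\end{theorem}

Each such $\nu$ is of the form $\nu_\eta$. For a point, take $p=q$. For a
segment, parametrized by $[0,1]$, let $F$ be the distribution function of
$\nu$. Then $F^{1/k}$ is concave, by the Brunn--Minkowski inequality in the
convex body of revolution with radius $\rho^{1/(k-1)}$. We take $z$ to be its
inverse.

\begin{lemma}\label{Lneedle}
Let $h$ be a bounded Borel function on $K$ with $\int h\,d\mu=0$, and let
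$s(x)=\sum_ix_i$. Suppose that
\begin{equation}\label{dual}
 \int uh\,d\mu\le M:=-\int sh\,d\mu
\end{equation}
for every $u$ that is $1$-Lipschitz for the $\ell^1$ norm. Then $\mu$ has a
decomposition in which almost every needle $\eta$ satisfies $\nu_\eta(h)=0$,
and either $\eta$ is increasing or $h=0$ $\nu_\eta$-almost everywhere.
\end{lemma}

\begin{proof}
For $k=1$, $\mu$ itself is given by an increasing needle. If $h=0$ almost
everywhere, decompose $\mu$ into point masses. Assume that neither case holds.
We measure the failure of a vector $w$ to be nonnegative by
\[
 N(w):=\sum_i\max(-w_i,0)=\tfrac12\bigl(\|w\|_1-s(w)\bigr).
\]

For $\eps>0$, let $\|w\|:=\sum_i(w_i^2+\eps^2\|w\|_2^2)^{1/2}$. As a sum of
Euclidean norms, this satisfies the hypothesis of Theorem~\ref{Tcited}. Also
$\|w\|_1\le\|w\|\le(1+k\eps)\|w\|_1$. Let $u$ be a maximizer for this norm, and
let $P_\eps$ be the resulting decomposition of $\mu$ into needles. Write $h_+$
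and $h_-$ for the positive and negative parts of $h$. We claim that
\begin{equation}\label{almost}
 \int\nu_\eta(h_+)\,N(q-p)\,dP_\eps(\eta)\to0\qquad\text{as }\eps\to0 .
\end{equation}

By Kantorovich duality \cite[Theorem~5.10]{Villani}, there is a measure $\pi$
on $K\times K$, with marginals $h_+\mu$ and $h_-\mu$, such that
$u(x)-u(y)=\|y-x\|$ for $\pi$-almost all $(x,y)$. We have
$\int s(y-x)\,d\pi=M$, and by \eqref{dual},
\[
 \int\|y-x\|_1\,d\pi\le\int\|y-x\|\,d\pi=\int uh\,d\mu\le(1+k\eps)M .
\]
Thus $\int N(y-x)\,d\pi\le k\eps M/2$.

For $\pi$-almost all $(x,y)$ we have $h(x)>0>h(y)$. So $x\ne y$, and by
Theorem~\ref{Tcited}(i), $x$ lies in one of the open segments $(p,q)$. Then
\[
 \|y-p\|\ge u(p)-u(y)=\|x-p\|+\|y-x\| .
\]
The norm is strictly convex, so $y-x$ is a positive multiple of $q-p$. If
$\varrho$ is the $\ell^1$ diameter of $K$, it follows that
$N(q-p)\le\varrho\,N(y-x)/\|y-x\|_1\le\varrho$. Hence for every $\delta>0$ the
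integral in \eqref{almost} is at most
\[
 \varrho\,\pi\{\|y-x\|_1<\delta\}+\frac{\varrho\,k\eps M}{2\delta}.
\]
Given $\theta>0$, choose nonempty compact subsets of $\{h>0\}$ and $\{h<0\}$
that carry all but $\theta$ of the mass of $h_+\mu$ and $h_-\mu$,
respectively. Let $\delta>0$ be the $\ell^1$ distance between them; it does not
depend on $\eps$. The first term is then at most $2\varrho\theta$, and
\eqref{almost} follows.

It remains to pass to the limit. With locally uniform convergence of $z$, the
needles form a compact metrizable space, by the Arzel\`a--Ascoli theorem. For
continuous $g$ on $K$, the map $\eta\mapsto\nu_\eta(g)$ is continuous. So along
some sequence $\eps\to0$, $P_\eps$ converges weakly to a measure $P$, and $P$
decomposes $\mu$. For bounded Borel $g$, set
\[
 \Phi_g(\eta):=|\nu_\eta(g)|+\nu_\eta(g_+)\,N(q-p).
\]
This is continuous when $g$ is. Moreover, every decomposition $P'$ of $\mu$
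satisfies
\[
 \int|\Phi_g-\Phi_h|\,dP'\le(1+\varrho)\int|g-h|\,d\mu .
\]
Approximating $h$ in $L^1(\mu)$ by continuous functions, we obtain
$\int\Phi_h\,dP=\lim\int\Phi_h\,dP_\eps=0$. Thus almost every needle has
$\nu_\eta(h)=0$, and either $p\le q$ or $\nu_\eta(h_+)=0$. In the last case
$h=0$ $\nu_\eta$-almost everywhere.
\end{proof}

Now let $K$ be the polytope of Section~\ref{Spoly}. For $t>0$, put
\[
 L:=\{x\in K:f(x)\ge ts(x)\}.
\]
This is a compact down-set in $K$ containing $0$. For $x\in L$, let $x^{(i)}$
be the last point of $L$ on the $i$-fibre through $x$. For $x\in K\setminus L$,
let $x^{(i)}:=x$. Define
\[
 B_i(x):=D_i(x^{(i)}).
\]
If an $i$-fibre $[0,\tau]$ meets $L$ in $[0,\ell]$, then
$B_i=\tau-\max(x_i,\ell)$ on that fibre. This also holds, with $\ell=0$, if the
fibre misses $L$. The next lemma is the one place where we need
Lemma~\ref{Lbasic}(iii).

\begin{lemma}\label{Lkey}
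If $x\in L$, $y\in K$, $x\le y$ and $f(y)\le ts(y)$, then
$\sum_iB_i(x)\le ts(y)$.
\end{lemma}

\begin{proof}
For given $x$, the points $y$ satisfying the hypotheses form a compact set.
We may therefore assume that $y$ minimizes $s$ among them. It suffices to show
that $B_i(x)\le D_i(y)$ for each $i$, since then $\sum_iB_i(x)\le f(y)\le ts(y)$.

This is clear if $B_i(x)=0$. Otherwise $x^{(i)}$ is not the upper end of its
fibre, so $f(x^{(i)})=ts(x^{(i)})$ by continuity. By the choice of $y$,
$s(x^{(i)})\ge s(y)$. Since $s+D_i$ is constant on $i$-fibres and increasing,
\[
 B_i(x)=(s+D_i)(x)-s(x^{(i)})\le(s+D_i)(y)-s(y)=D_i(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
The quantity $(1+t/k)^{-k}$ decreases in $k$, with limit $e^{-t}$. By
\eqref{dict}, it is thus enough to prove, for each polytope $K$ and with $k$
now its dimension, that
\[
 \mu(L)\ge v_0^k,\qquad\text{where } v_0:=\frac k{k+t}.
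\]
We may assume $0<t<1$: the case $t=0$ is trivial, and $t=1$ follows by letting
$t\uparrow1$. Set
\[
 \beta:=(1-t)v_0^{-k},\qquad\text{so that}\qquad 0<\beta\le(1-t)e^t<1 .
\]
Define $W_i:=x_i\bigl((1-\beta)D_i+\beta B_i\bigr)$ and
\begin{equation}\label{h}
 h:=(1-\beta\one_L)(f-s)+\beta\one_L\sum_iB_i .
\end{equation}
On each $i$-fibre, $W_i$ is nonnegative, Lipschitz, and zero at both ends. Its
derivative is $(1-\beta)(D_i-x_i)+\beta B_i$ for $x_i<\ell$, and $D_i-x_i$ for
$x_i>\ell$. Hence $h=\sum_i\partial_iW_i$ almost everywhere, and for Lipschitz
$u$,
\[
 \int uh\,d\mu=-\sum_i\int W_i\,\partial_iu\,d\mu .
\]
Taking $u=1$ gives $\int h\,d\mu=0$. Among functions with all
$|\partial_iu|\le1$, the right side is largest for $u=-s$, which gives
\eqref{dual}. So Lemma~\ref{Lneedle} applies, and it suffices to show that
$\nu_\eta(L)\ge v_0^k$ for each needle with the properties stated there.

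Outside $L$ we have $h=f-s<0$. If $h=0$ $\nu_\eta$-almost everywhere, this gives
$\nu_\eta(L)=1$. So let $\eta$ be increasing, with $\nu_\eta(h)=0$. The
parameters $w\in(0,1)$ with $x_\eta(w)\in L$ form an initial interval. Let $v$
be its length, so that $\nu_\eta(L)=v^k$. We have $v>0$, since otherwise
$\nu_\eta(h)<0$. Suppose for a contradiction that $v<v_0$.

Put $y:=x_\eta(v)$ and $s_0:=s(y)$. By continuity $f(y)=ts_0$, and $s_0>0$
because $f(0)>0$. The coordinates of $x_\eta(w)$ are convex and increasing in
$w$, and $f-s$ is concave and decreasing. So $(f-s)(x_\eta(w))$ is concave and
decreasing in $w$. Its supporting line at $v$ gives, for some $\lambda\ge0$,
\[
 (f-s)(x_\eta(w))\le-(1-t)s_0+\lambda(v-w),\qquad 0<w<1 .
\]
For $w\le v$ we have $x_\eta(w)\le y$, so $\sum_iB_i(x_\eta(w))\le ts_0$ by
Lemma~\ref{Lkey}. Substituting both bounds in \eqref{h} yields
\begin{equation}\label{contra}
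\begin{split}
 0=\nu_\eta(h)&\le-(1-t)s_0(1-\beta v^k)+\lambda J(v)+\beta ts_0v^k\\
 &=s_0\bigl(\beta v^k-(1-t)\bigr)+\lambda J(v),
\end{split}
\end{equation}
where
\[
 J(v):=\E\bigl((1-\beta\one_{\{V\le v\}})(v-V)\bigr)
 =v-\frac k{k+1}-\frac{\beta v^{k+1}}{k+1}.
\]
Now $J'(v)=1-\beta v^k>0$. Since $\beta v_0^k=1-t$, we also have
\[
 J(v_0)=\frac{(k+t)v_0-k}{k+1}=0 .
\]
Hence for $v<v_0$ we have $J(v)<0$ and $\beta v^k<1-t$. The last expression in
\eqref{contra} is then negative, a contradiction.
\end{proof}

\begin{remark}
For $t=1$ the needles can be avoided. The function $g:=f-s$ is concave, has
mean zero, and has a continuous distribution. By the Brunn--Minkowski
inequality, $H(y):=\mu(g\ge y)^{1/k}$ is concave on the range of $g$. Since
$H(g(X))^k$ is uniform on $(0,1)$, Jensen's inequality gives
$H(0)\ge\E H(g(X))=k/(k+1)$. For linear $g$ this is Gr\"unbaum's inequality.
\end{remark}

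\section{Concave and convex comparisons}\label{Sorder}

Both proofs in this section are carried out on a fixed polytope $K$. The
theorems then follow from \eqref{dict} by averaging, and from $c^+\ge\hp$.

\begin{proof}[Proof of Theorem~\ref{Tratio}]
Let $R:=f(X)/s(X)$, and fix any $t>0$. The function $\max(f,ts)$ is positive on
$K$, so
\[
 Z_i:=\frac{D_i}{\max(f,ts)}
\]
is Lipschitz. On an $i$-fibre $[0,\tau]$, the function $f$ is concave and
nonnegative, so $f/(\tau-x_i)$ is increasing on $[0,\tau)$. Thus $D_i/f$ and
$D_i/(ts)$ both decrease along the fibre, and so does their minimum $Z_i$.
Where $f<ts$, we have moreover $\partial_iZ_i\le-1/(ts)$. Since $x_iZ_i$
vanishes at both ends of the fibre,
\[
 \E Z_i=-\E(X_i\,\partial_iZ_i)\ge\E\Bigl(\frac{X_i}{ts}\one_{\{R<t\}}\Bigr).
\]
Summing over $i$ and multiplying by $t$, we obtain
\[
 G(t):=\E\min(R,t)\ge\P(R<t).
\]
The function $G$ is Lipschitz, with $G(0)=0$ and $G'(t)=\P(R\ge t)$ for almost
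all $t$. So $G+G'\ge1$, that is, $(e^tG)'\ge e^t$. Therefore
\[
 \E\min(R,t)\ge1-e^{-t}=\E\min(\xi,t)\qquad\text{for all }t\ge0 .
\]
This is the standard criterion for $R$ to dominate $\xi$ in the increasing
concave order \cite[Section~4.A]{SS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tconvex}]
For the lower bound we replace $x_i$ by $D_i$ one index at a time, using a
two-point rearrangement as in \cite{Lorentz}. Let
\[
 Y_j:=\sum_{i\le j}D_i+\sum_{i>j}x_i,
\]
so that $Y_0=s$ and $Y_k=f$. On a $j$-fibre $[0,\tau]$, with $y=x_j$, we can
write
\[
 Y_{j-1}=C(y)+y,\qquad Y_j=C(y)+\tau-y,
\]
where $C(y):=\sum_{i<j}D_i+\sum_{i>j}x_i$ is decreasing in $y$. Pair
$y\le\tau/2$ with $y':=\tau-y$. Then $y\le y'$ and $C(y)\ge C(y')$, so
\[
 \varphi(C(y)+y)+\varphi(C(y')+y')\le\varphi(C(y)+y')+\varphi(C(y')+y).
\]
Indeed, the two pairs of arguments have the same sum, and the pair on the
right contains the largest of the four. Integrating gives
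$\E\varphi(Y_{j-1})\le\E\varphi(Y_j)$. Hence $\E\varphi(s)\le\E\varphi(f)$.

For the upper bound, let $m:=\E f=\E s$. Since $f$ is concave, the
Brunn--Minkowski inequality shows that $\log\P(f>y)+y/m$ is concave in $y\ge0$
(with $-\infty$ allowed). It vanishes at $0$. So $\P(f>y)-e^{-y/m}$ is
nonnegative up to some point and nonpositive after it, and its integral over
$(0,\infty)$ is zero. It follows that $\E(f-y)_+\le\E(m\xi-y)_+$ for all $y$,
with equal means. This is the criterion for the convex order
\cite[Section~3.A]{SS}. Hence
\[
 \E\varphi(f)\le\E\varphi(m\xi)\le\E\varphi(s\xi),
\]
where the last step is Jensen's inequality conditioned on $\xi$.
\end{proof}

\section{Variances, covariances, and the matroid case}\label{Svar}

\begin{proof}[Proof of Theorem~\ref{Tvar}]
Almost surely a unique constraint attains the minimum defining $D_j(X)$. For
$i\ne j$, therefore, $\partial_iD_j(X)$ equals $-1$ if $j$ displaces $i$, and
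$0$ otherwise. If $n_i$ is the number of items that displace $i$, then
$\partial_if=-1-n_i$. Taking $\psi=f+s$ and $\psi=f-s$ in \eqref{ibp} gives
\[
 \E(f^2-s^2)=\E\sum_in_iX_iD_i,\qquad
 \E(f-s)^2=\E\sum_i(n_i+2)X_iD_i .
\]
Also $2\,\E(X_iD_i)=\E X_i^2$, since on a fibre $[0,\tau]$ both averages equal
$\tau^2/3$. Removing the conditioning, we find
\[
 \E(\hp)^2-\E(c^*)^2=\Delta,\qquad \E(\hp-c^*)^2=\Sigma+\Delta .
\]
As $\E\hp=\E c^*$, these are \eqref{v1} and \eqref{v2}. Then \eqref{v3} follows
from
\[
 \Var(\hp+c^*)+\Var(\hp-c^*)=2\Var(\hp)+2\Var(c^*),
\]
and \eqref{v4} follows by expanding $\Var(\hV-c^*)$ in \eqref{v1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmatroid}]
Assume (a). By \cite[Corollary~6.3]{JS}, given $S^*$ and the payments for its
items, the costs of these items are independent, each uniform between $0$ and
its payment. Reflecting each cost in its interval exchanges $c^*$ and $c^+$.
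This gives (b) and (d).

Clearly (b) implies (c). If (d) holds, then $\cV$ is bounded and
\[
 0=\E\bigl((\cV-2c^*)\cV\bigr)=\E(c^+)^2-\E(c^*)^2,
\]
which is (c).

Finally, assume (c). Since $\E(c^+)^2\ge\E(\hp)^2=\E(c^*)^2+\Delta$, we have
$\Delta=0$ and $c^+=\hp$ almost surely. Almost surely, no payment equals $1$
exactly, and $c(a)\hp(a)>0$ for all $a\in S^*$. Hence, almost surely,
\begin{equation}\label{local}
 S_a\text{ exists and contains }S^*\setminus\{a\},\qquad
 \text{for every }a\in S^* .
\end{equation}

Let $S,S'$ be minimal structures and $a\in S\setminus S'$. With positive
probability the costs lie in $(0,\delta^2)$ on $S$, in $(\delta,2\delta)$ on
$S'\setminus S$, and in $(\frac12,1)$ elsewhere. For small $\delta$, this forces
$S^*=S$ and $S_a\subseteq S\cup S'$. By \eqref{local} and the minimality of
$S$, there is therefore a minimal structure of the form
\[
 S''=(S\setminus\{a\})\cup F,\qquad\emptyset\ne F\subseteq S'\setminus S .
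\]
Take $b\in F$, and apply the same conclusion to $(S'',S,b)$ in place of
$(S,S',a)$. Since $S\setminus S''=\{a\}$, we find that
$(S''\setminus\{b\})\cup\{a\}=S\cup(F\setminus\{b\})$ is a minimal structure.
So $F=\{b\}$, and the minimal structures satisfy the basis exchange axiom. By
\eqref{local}, no item lies in all of them. This proves (a).
\end{proof}

\section{Non-uniform cost distributions}\label{Snon}

The mean inequality \eqref{JS} was extended in \cite[Section~8]{JS} to
decreasing densities and, with $2$ replaced by $1+1/\alpha$, to the Beta
distribution with density $\alpha x^{\alpha-1}$ on $(0,1)$. Our main theorem
extends to both.

\begin{theorem}\label{Tdecr}
If the costs are independent with decreasing densities on $(0,\infty)$, for
example exponential, then \eqref{main}, \eqref{icx} and the conclusion of
Theorem~\ref{Tratio} for $\cV$ all hold.
\end{theorem}

\begin{proof}
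By Khinchin's theorem \cite[Section~V.9]{Feller}, we may write $c(a)=d_aU_a$,
where the $d_a$ are positive random variables, the $U_a$ are $U(0,1)$, and all
are independent. Condition on the $d_a$.
\end{proof}

\begin{theorem}\label{Tbeta}
Let $\alpha>0$. Suppose that the costs are independent and that each
$c(a)^\alpha$ has a decreasing density on $(0,\infty)$, as it does for the Beta
distribution above. Then for $0\le t\le1$,
\[
 \P\bigl(\cV\ge(1+t/\alpha)c^*\bigr)\ge e^{-t}.
\]
\end{theorem}

\begin{proof}
As before, we may assume that $c(a)=d_aU_a^{1/\alpha}$ with constant $d_a$, and
that $0<t<1$. Then $X$ has density proportional to $\prod_ix_i^{\alpha-1}$ on
$K$. Let $m:=\lceil\alpha\rceil$. For $\zeta\in[0,\infty)^{k\times m}$, put
\[
 r_i:=\sum_{j=1}^m\zeta_{ij},\qquad x_i(\zeta):=r_i^{m/\alpha}.
\]
Each $x_i(\zeta)$ is convex and increasing, so $K':=\{\zeta:x(\zeta)\in K\}$ is
a convex body. Since $r_i^{m-1}dr_i$ is proportional to $x_i^{\alpha-1}dx_i$,
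the uniform measure on $K'$ maps to the law of $X$.

Define $V$, $v_0$ and $\beta$ with $km$ in place of $k$. Define $L$ and $B_i$
with $t/\alpha$ in place of $t$, so that $L=\{\alpha f\ge ts\}$. Put
$W_i:=x_i^\alpha((1-\beta)D_i+\beta B_i)$ and
\[
 h:=(1-\beta\one_L)(\alpha f-s)+\alpha\beta\one_L\sum_iB_i .
\]
Then $h=\sum_ix_i^{1-\alpha}\partial_iW_i$ almost everywhere. Let $u$ be
$1$-Lipschitz on $K'$ for the $\ell^1$ norm. Fix the ratios $\zeta_{ij}/r_i$ in
row $i$, and all the other rows. Then
\[
 \int u\,\partial_iW_i\,dx_i=-\int W_i\frac{\partial u}{\partial r_i}\,dr_i
 \le\int W_i\,dr_i .
\]
The left side is zero for $u=1$, and equality holds for
$u=-\sum_{i,j}\zeta_{ij}$. So Lemma~\ref{Lneedle} applies to $h(x(\zeta))$ on
$K'$.

Along an increasing needle in $K'$, each $x_i$ is a convex increasing function
of the parameter. Also, Lemma~\ref{Lkey} now reads
$\alpha\sum_iB_i(x)\le ts(y)$. The rest of the proof of Theorem~\ref{Tmain}
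thus applies unchanged, with $\alpha f$ and $\alpha B_i$ in place of $f$ and
$B_i$. It gives $\P(X\in L)\ge v_0^{km}\ge e^{-t}$.
\end{proof}

\section{Examples}\label{Sex}

All costs in this section are i.i.d.\ $U(0,1)$.

\begin{example}[Disjoint structures]\label{Edisjoint}
Let $\bS$ consist of $m\ge2$ disjoint sets of size $k$, and let $Y_1<Y_2$ be
the two smallest of their costs. Then $c^*=Y_1$ and $c^+=k(Y_2-Y_1)$. The cost
of one structure has distribution function $y^k/k!$ on $[0,1]$. So, conditioned
on any value $Y_2\le1$, the variable $(Y_1/Y_2)^k$ is uniform. As $m\to\infty$
we have $\P(Y_2\le1)\to1$, and therefore
\[
 \P\bigl(\cV\ge(1+t)c^*\bigr)=\P\Bigl(\frac{Y_1}{Y_2}\le\frac k{k+t}\Bigr)
 \to\Bigl(1+\frac tk\Bigr)^{-k}.
\]
Thus Theorem~\ref{Tmain} is sharp for every $k$ and every $t\in[0,1]$.
\end{example}

\begin{example}[One item from each pair]\label{Epairs}
Suppose that we must buy one item from each of $k$ disjoint pairs. In each
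pair we buy the cheaper item, of mean cost $1/3$, and pay the cost of the
other, of mean $2/3$. By the law of large numbers, $\cV/c^*\to2$ in probability
as $k\to\infty$. So for $t>1$ there is no positive lower bound in \eqref{main}
that is independent of $k$. We have not determined the best bound for $t>1$
and fixed $k$.
\end{example}

\begin{example}[Twins]\label{Etwins}
Take any family of structures, and replace each item by two interchangeable
copies. The payment for a selected item is at most the cost of its twin, so the
cap has no effect and $\E\cV=2\,\E c^*$. If we start from $\{\{1\},\{2,3\}\}$,
the minimal structures have different sizes and are not the bases of a
matroid. So first moments would not suffice in Theorem~\ref{Tmatroid}(c).
\end{example}

\begin{example}[Shortest path]
We return to the auction of the introduction, in which the structures are the
paths between two fixed vertices of $K_n$. Its overpayment was studied by
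simulation in \cite{KN} and in expectation in \cite{CFMS}. Let
$m_n:=(\log n)/n$. We use two facts from Janson \cite{Janson}. First,
$c^*/m_n\to1$ in probability. Second, with $\Exp(1)$ costs the mean distance is
$(1+o(1))m_n$. As $U(0,1)$ is stochastically smaller than $\Exp(1)$, these give
$c^*/m_n\to1$ in $L^1$.
\end{example}

\begin{theorem}\label{Tpath}
For the shortest path in $K_n$, both $\cV/c^*$ and $\hV/c^*$ converge in
distribution to $1+\xi$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Each of the $n-2$ edge-disjoint paths with two edges has cost at most $1$ with
probability $1/2$, independently. If two of them do, then no payment exceeds
$1$. Hence $\P(c^+=\hp)\to1$. Recall also that $\E\hp=\E c^*\sim m_n$.

Let $S'$ be the second cheapest path, and put $k:=|S^*|$. In the notation of
Section~\ref{Spoly}, let $g:=\min\{\lambda\ge0:X\in\lambda K\}$. Conditionally
on $K$ we have $\P(g\le\lambda)=\lambda^k$ for $0\le\lambda\le1$, so
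$\xi_n:=-k\log g$ is exactly $\Exp(1)$. The point $X/g$ satisfies the
constraint \eqref{constraints} coming from $S'$. Therefore
\begin{equation}\label{gap}
 c^+\ge k\bigl(c(S')-c^*\bigr)\ge k\Bigl(\frac1g-1\Bigr)c(S^*\setminus S')
 \ge\xi_n\,c(S^*\setminus S').
\end{equation}
For fixed $j$, the expected number of paths with $j$ edges and cost at most
$2m_n$ is at most $n^{j-1}(2m_n)^j=o(1)$. So $k\to\infty$ in probability. Since
$c^+/m_n$ is bounded in probability, the first inequality in \eqref{gap} shows
that $c(S')/m_n\to1$ in probability.

We claim that $c(S^*\cap S')/m_n\to0$ in probability. First, $S'$ differs from
$S^*$ by a single detour. To see this, delete from $S^*$ an edge not in $S'$,
leaving an initial part and a final part. Let $v$ be the first vertex of $S'$
in the final part, and let $u$ be the last vertex of $S'$ before $v$ in the
initial part. Follow $S^*$ to $u$, then $S'$ to $v$, and then $S^*$ again. This
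path avoids the deleted edge. It costs at most $c(S')$, because subpaths of
$S^*$ are shortest paths. So it equals $S'$.

Thus $S^*\cup S'$ is a cycle with two shared tails, possibly empty. Suppose
that the tails have $r\ge1$ edges in all, and that the two sides of the cycle
have $j$ and $j'$ edges. There are at most $(r+1)n^{r+j+j'-2}$ such
configurations. Multiply all costs by $n$, so that a sum of $j$ costs has
density at most $n^{-j}w^{j-1}/(j-1)!$ at $w$. Fix $\eps>0$, and let
$\ell:=(1+\eps/3)\log n$. Summing over $r,j,j'$, the expected number of
configurations in which both paths cost at most $\ell$ and the tails together
cost at least $\eps\log n$ is at most
\[
 n^{-2}\int_{\eps\log n}^\infty(w+2)e^{w}\,e^{2(\ell-w)}\,dw
 =n^{-\eps/3}(\eps\log n+3)\to0 .
\]
This proves the claim.

By the claim and \eqref{gap}, $(\xi_n-\hp/m_n)_+\to0$ in probability. This
variable is at most $\xi_n$, so it also tends to $0$ in mean. Since
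$\E(\hp/m_n-\xi_n)\to0$, we conclude that $\E|\hp/m_n-\xi_n|\to0$. The theorem
follows.
\end{proof}

The path auction thus shows at once that the exponential law cannot be
improved in any of Theorems~\ref{Tmain}, \ref{Tratio} and~\ref{Tconvex}.

\end{document}
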